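# A short proof of the Lee–Heath degrees-of-freedom theorem for periodic channel feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Heath established achievable sum degrees of freedom (DoF) for the broadcast channel with $K$ users, $K-1$ transmit antennas and periodic channel feedback. Their proof uses space-time interference alignment. We prove both of their theorems, for all parameters, from one elementary observation: a single zero-forcing slot can exchange any $K$ numbers held by the users for any other $K$ numbers with the same sum. Each of the two nontrivial corner points then takes a few lines, with no alignment precoders and no rank analysis of an effective channel. The new schemes also work on a constant channel. Hence a feedback delay of at most $1/K$ of the coherence time costs no DoF even within a single coherence block.

## 1. The theorems

A transmitter with $K-1$ antennas sends independent messages to $K\ge2$ single-antenna users. In slot $t$, user $k$ receives

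$$y_k[t]=h_k[t]\,x[t]+z_k[t],\qquad \mathbb E\|x[t]\|^2\le P .$$

The noise is i.i.d. $\mathcal{CN}(0,1)$, and $h_k[t]$ is row $k$ of the $K\times(K-1)$ channel matrix $H[t]$. The entries of $H[t]$ are drawn independently from continuous distributions. We use this only through its almost sure consequence:

**(G)** Every square submatrix of $H[t]$ is invertible.

As in [1, Remark 3], each receiver knows its effective channel, that is, the coefficients with which the data symbols appear in its own outputs. A sum-DoF $d$ is *achievable* if the sum capacity satisfies $\liminf_{P\to\infty}C_\Sigma(P)/\log P\ge d$.

**Model 1.** The matrices $H[t]$ are i.i.d. Each period consists of $T_{\rm n}$ slots without feedback followed by $T_{\rm f}$ feedback slots. In a feedback slot the transmitter knows the present and all past channels. Put $\omega=T_{\rm f}/(T_{\rm n}+T_{\rm f})$.

**Model 2.** Each period is a block of $T_{\rm c}$ slots. The channel is constant within a block and i.i.d. across blocks. The transmitter learns it $T_{\rm fb}$ slots after the block begins. Put $\gamma=T_{\rm fb}/T_{\rm c}$.

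The main theorem of [1] and its companion are as follows.

**Theorem 1 (Lee–Heath).** *In Model 1 the following sum-DoF is achievable:*

$$d(\omega)=\begin{cases}
1+(K-1)\omega, & 0\le\omega\le\frac{K-2}{2K-2},\\[4pt]
\dfrac{K(K-1)\,\bigl(1+(K-2)\omega\bigr)}{(K-1)(K-2)+K}, & \frac{K-2}{2K-2}\le\omega\le\frac{K-1}{K},\\[8pt]
K-1, & \frac{K-1}{K}\le\omega\le1 .
\end{cases}$$

**Theorem 2 (Lee–Heath).** *Let $c=(K-1)/(1+\frac12+\dots+\frac1{K-1})$. In Model 2 the following sum-DoF is achievable:*

$$d(\gamma)=\begin{cases}
K-1, & 0\le\gamma\le\frac1K,\\[3pt]
K(1-\gamma)+c\,\dfrac{K\gamma-1}{K-1}, & \frac1K\le\gamma\le1,\\[6pt]
c, & \gamma\ge1 .
\end{cases}$$

## 2. Previous proofs and what is new

The known proof is space-time interference alignment (STIA), due to Lee and Heath [1, 2]. Lejosne, Slock and Yuan-Wu gave a more succinct account of its full-DoF scheme [3] and extended it to multi-antenna receivers [4]. Lee, Tandon and Heath adapted it to distributed transmitters [5]. I know of no earlier proof of Theorem 1 or 2 by another method.

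Plain zero forcing achieves $K-1$ DoF when users report their channels at staggered times [6, 7]. That argument needs $K-1$ current channel vectors in every slot, so it does not apply to the models above.

In STIA, user $k$'s symbol vector is first sent in a slot $t_0$ without channel knowledge. It is resent in later slots $t$ through the precoder

$$V_k[t]=H_{-k}[t]^{-1}H_{-k}[t_0],$$

where $H_{-k}$ is $H$ without row $k$. Each receiver then sees its old interference again and subtracts it. One must still show that the desired symbols survive. At the full-DoF point, this means showing that the $K-1$ vectors

$$h_k[t]\,H_{-k}[t]^{-1}H_{-k}[t_0]-h_k[t_0] \tag{1}$$

are linearly independent. The argument relies on independent fading across slots. On a constant channel every vector in (1) is zero, so the proof of Theorem 2 in [1] must place the $K$ slots of each STIA transmission in $K$ different blocks.

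**What is new** is Lemma 1 below and the two schemes derived from it. They simplify the proof as follows.

| | STIA | This paper |
|---|---|---|
| Encoding when the channel is known | $K$ matrix precoders per slot | one zero-forcing system per slot |
| Matrix a user inverts | built from several slots, as in (1) | $K-1$ rows of one channel matrix |
| Why it is invertible | probabilistic argument across slots | it is a case of (G) |
| The two nontrivial corner points | two separate derivations | two substitutions into one lemma |
| Constant channel | fails | works |

**Ideas taken from earlier work.** The inputs in the slots without channel knowledge are those of [1]. Superposing all users' symbols in one slot also appears in blind interference alignment [10]. Giving a user the equations that others overheard is the idea of Maddah-Ali and Tse [8]. With $K$ antennas and a different feedback pattern, Seif, El-Keyi and Nafie [9] forward such equations on zero-forcing beams that interfere only at a user able to cancel them. Scheme C below has the same interference pattern.

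The value $c$ in Theorem 2 is the result of [8], which [1] quotes. It is not needed for Theorem 1, and the appendix reproves it.

## 3. Proof of Theorem 1

Call a slot *current* if the transmitter knows its channel when choosing the input, and *blind* otherwise.

As in [1], we work with the noise removed. A *scheme* carries finitely many complex data symbols over a finite sequence of blind and current slots. Each input is linear in the symbols. Its coefficients may depend on the channels of the scheme's earlier slots and, in a current slot, on the present channel. Whenever (G) holds, each user's outputs must determine its own symbols.

If a scheme has the same fraction of current slots as the model, then its number of symbols per slot is an achievable sum-DoF. This standard principle is also used in [1]. Section 5 proves it for completeness.

Below, a *number* means a linear form in the data symbols that the transmitter can compute. A user *holds* a number if it is a linear combination of that user's outputs so far.

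**Lemma 1 (exchange).** *Suppose each user $k$ holds a number $w_k$, and let $v_1,\dots,v_K$ be numbers with*

$$v_1+\dots+v_K=w_1+\dots+w_K .$$

*Then one current slot suffices to make every user $k$ hold $v_k$ as well.*

*Proof.* The $K$ rows of the present channel lie in $\mathbb C^{K-1}$, so they satisfy a nontrivial relation $\sum_k\lambda_kh_k=0$. Any $K-1$ of them are independent, so no $\lambda_k$ is zero, and we can choose $x$ with

$$\lambda_kh_kx=v_k-w_k\qquad(k=1,\dots,K-1).$$

The same equation holds for $k=K$, because each side sums to zero over $k=1,\dots,K$. Hence $v_k=w_k+\lambda_ky_k$ for every $k$. ∎

In both schemes below, user $k$ wants a vector $s_k\in\mathbb C^{K-1}$, so there are $K(K-1)$ symbols in all.

**Scheme B: $K$ blind slots and $K-2$ current slots.** In blind slot $k$, send $s_k$. User $j$ then holds $q_{j,k}=h_j[k]s_k$ for every $k$. For $r=1,\dots,K-2$, apply Lemma 1 with

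$$v_k=q_{k+r,\,k},\qquad w_k=q_{k,\,k-r}\qquad(\text{indices modulo }K).$$

The sums agree because $v_k=w_{k+r}$. User $k$ now holds $h_{k+r}[k]s_k$ for $r=0,\dots,K-2$. By (G), these determine $s_k$.

**Scheme C: one blind slot and $K-1$ current slots.** In the blind slot, send $s_1+\dots+s_K$. Now put $q_{j,k}=h_j[1]s_k$, so that user $j$ holds $y_j[1]=\sum_kq_{j,k}$. For $j=1,\dots,K-1$, apply Lemma 1 with

$$v_k=q_{j,k}\ \text{ for all }k,\qquad w_j=y_j[1],\qquad w_k=0\ \text{ for }k\ne j .$$

User $k$ now holds $h_1[1]s_k,\dots,h_{K-1}[1]s_k$. By (G), these determine $s_k$.

We also use two trivial schemes. **Scheme A** sends one symbol to one user in a blind slot. **Scheme D** sends one symbol to each of $K-1$ users in a current slot, by zero forcing.

The pairs (fraction of current slots, symbols per slot) for the four schemes are

$$A=(0,1),\qquad B=\Bigl(\frac{K-2}{2K-2},\frac K2\Bigr),\qquad C=\Bigl(\frac{K-1}K,\,K-1\Bigr),\qquad D=(1,K-1).$$

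The graph of $d(\omega)$ is the polygonal line $ABCD$. Since $\omega$ is rational, concatenating suitable numbers of copies of two adjacent schemes gives the point $(\omega,d(\omega))$. This proves Theorem 1. ∎

**Example.** For $K=3$, Scheme C gives the following outputs. Those in current slots are shown multiplied by $\lambda_k$, so each of those rows sums to zero. User $k$ reads off $q_{1,k}$ and $q_{2,k}$ from its column.

| Slot | User 1 | User 2 | User 3 |
|---|---|---|---|
| blind | $q_{1,1}+q_{1,2}+q_{1,3}$ | $q_{2,1}+q_{2,2}+q_{2,3}$ | unused |
| current | $-q_{1,2}-q_{1,3}$ | $q_{1,2}$ | $q_{1,3}$ |
| current | $q_{2,1}$ | $-q_{2,1}-q_{2,3}$ | $q_{2,3}$ |

## 4. Proof of Theorem 2

The schemes above assume no relation between the channels of different slots, so they apply to Model 2 unchanged. The fraction of current slots is now $\max(1-\gamma,0)$.

Schemes D and C give $K-1$ symbols per slot at $\gamma=0$ and $\gamma=1/K$ respectively. The Maddah-Ali–Tse scheme (see the appendix) uses only blind slots and gives $c$ symbols per slot, which covers $\gamma\ge1$. The function $d(\gamma)$ is the linear interpolation of these values, so concatenation completes the proof. ∎

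In the full-DoF range the argument gives a stronger statement.

**Corollary.** *If $\gamma\le1/K$, then $(K-1)T_{\rm c}$ symbols can be delivered within a single block, for every channel matrix satisfying (G).*

*Proof.* Start one copy of Scheme C in each of the first $T_{\rm fb}$ slots. Complete these copies in the next $(K-1)T_{\rm fb}$ slots, when the channel is known. Use Scheme D in the remaining $T_{\rm c}-KT_{\rm fb}$ slots. ∎

## 5. From noiseless schemes to DoF

This section justifies the principle stated in Section 3. It does not depend on the particular schemes, and STIA needs a step of the same kind.

**Lemma 2.** *Suppose a scheme carries $m$ symbols in $T$ slots and has the same fraction of current slots as the model. In Model 1 with $\omega=0$, suppose also that it uses no channel knowledge, as Scheme A does. Then the sum-DoF $m/T$ is achievable.*

*Proof.* **Scheduling.** By repeating the scheme, assume that $T$ is a multiple of the period. Cut time into frames of $T$ slots. Match the slots of the scheme bijectively to the positions in a frame, blind to blind and current to current.

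Choose $\ell\ge1$ so that the transmitter knows the channels of frame $i$ by the start of frame $i+\ell$. If $\omega=0$, no such knowledge is needed and we take $\ell=1$.

Run $L$ copies of the scheme. Copy $i$ sends its $t$-th slot in frame $i+\ell(t-1)$, at the matched position. No two transmissions collide, and every channel is known when it is needed. This run carries $n=Lm$ symbols in $(L+\ell(T-1))T$ slots.

**Decoding.** Let $s\in\mathbb C^n$ list all the symbols of the run, and let $s_k\in\mathbb C^{n_k}$ list those of user $k$. Write the inputs as $x[t]=F_ts$ and the outputs of user $k$ as $Y_k=G_ks+Z_k$.

Noiseless decodability says that $G_ks=0$ implies $s_k=0$. Let $W_k$ consist of the rows of the pseudoinverse $G_k^+$ indexed by user $k$'s symbols. Since $G_k^+G_ks-s\in\ker G_k$, we have $W_kG_ks=s_k$. The receiver forms $\hat s_k=W_kY_k$, which requires only its own effective channel $G_k$.

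**Power and noise.** Fix $\beta>0$. Let $E$ be the event that all the matrices $F_t$ and $W_k$ have operator norm at most $\beta$. This event depends only on the channels, and $\Pr(E)\to1$ as $\beta\to\infty$.

Draw the symbols independently and uniformly from the complex disc of radius $\rho=\beta^{-1}\sqrt{P/n}$. Let the transmitter stay silent in any slot with $\|F_t\|>\beta$. Then $\|x[t]\|^2\le P$ always. Each receiver computes its decoder from the effective channel it actually sees.

On $E$ no slot is silenced, and each coordinate of $\hat s_k-s_k=W_kZ_k$ has variance at most $\beta^2$. Revealing whether $E$ occurred adds at most one bit of information, and the Gaussian law maximizes entropy for a given variance. Therefore

$$\begin{aligned}
I(s_k;\hat s_k)&\ge\Pr(E)\,I(s_k;\hat s_k\mid E)-1\\
&\ge\Pr(E)\,n_k\log\frac{\pi\rho^2}{\pi e\beta^2}-1
=\Pr(E)\,n_k\log P-O(1).
\end{aligned}$$

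Successive runs are i.i.d., because each consists of whole periods. Independent random codebooks, with each user treating the others' symbols as noise, therefore achieve the rates $I(s_k;\hat s_k)$ per run simultaneously. The resulting sum-DoF is at least

$$\Pr(E)\,\frac{Lm}{(L+\ell(T-1))\,T}.$$

Let $\beta\to\infty$ and then $L\to\infty$. ∎

## Appendix: the Maddah-Ali–Tse scheme

This is the construction of [8]. It is used only in Theorem 2, for $\gamma>1/K$.

Serve $M=K-1$ of the users in phases $j=1,\dots,M$. Phase $j$ delivers numbers that are each wanted by all members of some $j$-element set of users. In phase 1 these are the data symbols.

In one round of phase $j$, each $j$-set $S$ gets one blind slot. In that slot, $M-j+1$ numbers wanted by $S$ are sent on the first $M-j+1$ antennas. Let $u_{S,i}$ be the output at a served user $i\notin S$. By (G), a member of $S$ can decode the slot from its own output together with the $M-j$ numbers $u_{S,i}$.

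For each $(j+1)$-set $U$, list the $j+1$ numbers $u_{U\setminus\{i\},\,i}$ with $i\in U$. Each member of $U$ holds one of them, so their $j$ consecutive differences reveal them all. Pass these differences to phase $j+1$ as numbers wanted by $U$. Delivering them gives each member of $S$ every $u_{S,i}$, through $U=S\cup\{i\}$. Phase $M$ is decoded directly, so all phases can be decoded in reverse order.

Use $N_j=(j-1)!\,(M-j)!$ rounds in phase $j$. Then $jN_j=(M-j)N_{j+1}$, so each phase sends exactly what the previous one produces. Phase $j$ takes $\binom Mj N_j=M!/j$ slots, and phase 1 carries $M\cdot M!$ data symbols. The number of symbols per slot is therefore

$$\frac{M}{1+\frac12+\dots+\frac1M}=c .$$
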